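\documentclass[10pt,a4paper,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Main Theorem A}
\newtheorem*{thmB}{Main Theorem B}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{On the Desingularization of Lagrangian Translating Solitons by Necks of Small and Large Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that any complete Lagrangian translating soliton in $\C^m$, $m\ge2$, with bounded second fundamental form can be desingularized at finitely many double points satisfying the angle condition. Nothing is assumed about its ends. For two Grim Reaper cylinders with a common rotational symmetry, which is automatic when $m=2$, we continue the resulting family to necks of every size. For $m\geq3$ this family contains all connected solitons with these ends.
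\end{abstract}

\tableofcontents

\section{Introduction}

In Joyce's programme for Lagrangian mean curvature flow \cite{JoyceConj}, singularities are expected to be modelled on special Lagrangians and on \emph{translating solitons}. The latter are the Lagrangian immersions in $\C^m$ with $H+T^\perp=0$ for a fixed vector $T$. We take $T=-e_m$ and write $z=(z',z_m)$, $z_m=x+iy$. If $\theta$ is the Lagrangian angle modulo $\pi$, the equation says that the \emph{phase} $\Theta=\theta+y$ is locally constant. Explicit solitons were found by Joyce--Lee--Tsui \cite{JLT}, Castro--Lerma \cite{CL} and Su--Wood \cite{SW}. Those whose blow-down is a pair of planes are studied in \cite{LSS,Yuan}.

Su \cite{Su} produced further examples by gluing. Let
\[
\mathcal A=\{\phi\in(0,\pi)^m:\ \phi_1+\dots+\phi_m=\pi\}.
\]
For $\phi\in\mathcal A$ and $\lambda\in\R$, consider the Grim Reaper cylinders
\begin{align*}
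L_0&=\R^{m-1}\times\{e^x\sin y=1,\ 0<y<\pi\},\\
L_1&=\{(e^{i\phi_1}z_1,\dots,e^{i\phi_{m-1}}z_{m-1},z_m+\lambda+i\phi_m):z\in L_0\}.
\end{align*}
They have phase zero and meet at one point. Su proved that for $m\ge3$ their union is a weak limit of embedded solitons diffeomorphic to $S^{m-1}\times\R$, obtained by inserting a sufficiently small Lawlor neck. The method applies to finite unions of such cylinders. It needs the configuration to be \emph{$T$-finite}, meaning that $x$ is bounded below, and the case of Grim Reaper cylinders meeting planes was left open in \cite{Su}.

We first remove the restrictions on the dimension, on the building blocks, and on their behaviour in the $T$-direction. Put $\Pi_0=\R^m$ and $\Pi_\phi=e^{i\phi_1}\R\times\dots\times e^{i\phi_m}\R$. A \emph{node} of a Lagrangian immersion is a pair of points with the same image whose tangent planes are unitarily equivalent to $(\Pi_0,\Pi_\phi)$ for some $\phi\in\mathcal A$. The immersion is \emph{uniformly embedded away from} a given set of nodes if for each $r>0$ there is $c>0$ with the following property: two points at intrinsic distance at least $r$ have images at distance at least $c$, unless they lie within $r$ of the two points of one of these nodes.

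\begin{thmA}
Let $m\ge2$, and let $F:L\to\C^m$ be a complete Lagrangian translating soliton of phase zero, with finitely many components and bounded second fundamental form. Choose finitely many nodes with distinct images $p_1,\dots,p_k$, and let $X$ be obtained from $L$ by a connected sum at each of them. Then there is a continuous family $F_t:X\to\C^m$, $0<t<t_0$, of complete Lagrangian translating solitons with bounded second fundamental form such that:
\begin{itemize}
\item[(a)] away from the nodes, $F_t\to F$ uniformly with all derivatives as $t\to0$;
\item[(b)] on the $j$-th neck, $t^{-1}(F_t-p_j)$ converges locally smoothly to a Lawlor neck;
\item[(c)] if $F$ is uniformly embedded away from the chosen nodes, then $F_t$ is a proper embedding.
\end{itemize}
\end{thmA}

The choice $L=L_0\sqcup L_1$ gives Su's theorem, now also for $m=2$. The next statement settles the case left open in \cite{Su}.

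\begin{corollary}\label{cor}
Let $m\geq2$. Consider a finite union of Grim Reaper cylinders and Lagrangian planes parallel to $T$, all of phase zero, without triple points, such that any two are either at positive distance or meet in a node. Then this union is a limit of properly embedded solitons. In particular, for all $k,l\ge1$ there is a properly embedded soliton which is not $T$-finite and is diffeomorphic to the connected sum of $(k-1)(l-1)$ copies of $S^1\times S^{m-1}$ with $k+l$ points removed.
\end{corollary}

For $m=2,3$, every transverse double point of a soliton of constant phase is a node. Indeed, the angles add up to a multiple of $\pi$ in $(0,m\pi)$, and exchanging the two planes replaces $\phi_j$ by $\pi-\phi_j$. So in these dimensions Main Theorem A resolves any finite set of transverse double points.

Our second result removes the smallness of the neck. Suppose that $\phi_1=\dots=\phi_{m-1}$, so that $O(m-1)$ preserves $L_0$ and $L_1$. The solitons we construct meet the $z_m$-plane in two curves. Each curve encloses, together with the two Grim Reaper curves, a region of the same finite area $A$, which we call the \emph{neck size}. The meaning of ``asymptotic'' is given in Definition \ref{defM}.

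\begin{thmB}
Let $m\ge2$, $\lambda\in\R$ and $\phi\in\mathcal A$ with $\phi_1=\dots=\phi_{m-1}$. For every $A\in(0,\infty)$ there is a properly embedded Lagrangian translating soliton $L^A\cong S^{m-1}\times\R$, asymptotic to $L_0\cup L_1$, with neck size $A$. It depends continuously on $A$ and converges weakly to $L_0\cup L_1$ as $A\to0$.

If $m\ge3$, every connected immersed Lagrangian translating soliton asymptotic to $L_0\cup L_1$ is one of the $L^A$. If $m=2$, then $L^A$ is the only soliton of neck size $A$ in the class $\cM$ of Definition \ref{defM}.
\end{thmB}

For $m=2$ this covers all $(\phi,\lambda)$. We expect the same for $m\ge3$, but we do not prove it: when $\phi_1,\dots,\phi_{m-1}$ are not all equal, we obtain only the small necks of Main Theorem A. Our curvature estimate for large necks depends on a reduction to two dimensions.

The difficulty in the $T$-direction is that the natural weight $e^{-x/2}$ is unbounded there, so a weighted linear estimate does not control the quadratic terms. We get around this by freezing the coefficients of the nonlinear equation. The resulting operator has no zeroth order term, and the error is compactly supported. The weight then bounds the solution near the necks, and the ordinary maximum principle bounds it everywhere else. In dimension two the bound is of borderline size, and we improve it by a Liouville theorem on the neck. Main Theorem B is proved by the continuity method.

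Desingularization of special Lagrangians by Lawlor necks is due to Butscher \cite{But}, Lee \cite{Lee}, Joyce \cite{Joyce3} and Pacini \cite{Pac}, among others. Its use for solitons, and the use of exponential weights in $x$, come from \cite{Su}. The reduction of symmetric solitons to surfaces appears in \cite{SW}. Our treatment of the reduced equation as a nonlinear Cauchy--Riemann system with a potential follows the ideas of Joyce's work on $U(1)$-invariant special Lagrangians \cite{JoyceU1}. The uniqueness in Main Theorem B is an analogue of the uniqueness of Lawlor necks \cite{IJO}, although the proof is different.

Sections 2 and 3 collect the geometry we need. The approximate solutions are built in Section 4, the linear theory is in Section 5, and Main Theorem A is proved in Section 6. Section 7 proves Main Theorem B. Constants $c,C>0$ may change from line to line and never depend on $t$. We write $a\asymp b$ for $ca\le b\le Ca$.

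\section{Geometry of Lagrangian Translating Solitons}

\subsection{Preliminaries}

On a Lagrangian immersion $X\to\C^m$, the form $\Omega_f=e^{z_m}dz_1\wedge\dots\wedge dz_m$ restricts to $\pm e^{i\Theta}e^x\,dV$, and $J\nabla\Theta=H+T^\perp$. Thus solitons of phase zero are the Lagrangians on which $\Omega_f$ is real; these are the $f$-special Lagrangians of \cite{Su}. Let $\cL=\Delta+\langle\nabla x,\nabla\,\cdot\,\rangle$. For a function $g$ on $\C^m$,
\begin{equation}\label{ambient}
\cL g=\tr_{TX}D^2g+\partial_xg+\langle J\nabla\Theta,Dg\rangle .
\end{equation}
An orthonormal basis of a Lagrangian plane is unitary, so $\nabla z_j\cdot\nabla\bar z_k=\delta_{jk}$. Hence on a soliton, for $j,k<m$,
\begin{equation}\label{harm}
\cL x=1,\quad \cL y=\cL z_j=0,\quad \cL(z_j\bar z_k)=2\delta_{jk},\quad \Delta e^{z_m}=\langle\nabla x,\nabla e^{z_m}\rangle .
\end{equation}
We use the weight
\[
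W=\exp\Big(-\frac x2-\frac1{10}\sqrt{1+|z'|^2}\Big).
\]
The function $\log W$ is concave and $|D\log W|\le3/5$. So \eqref{ambient} gives, on any Lagrangian with second fundamental form $\II$,
\begin{equation}\label{W}
\cL W\le\big(-\tfrac18+|\nabla\Theta|\big)W,\qquad |\nabla W|+|\nabla^2W|\le C(1+|\II|)W .
\end{equation}

\subsection{Normal graphs}

A complete Lagrangian immersion $F:X\to\C^m$ is \emph{controlled} by a function $\rho$ if
\[
0<\inf\rho\le\rho\le1,\qquad|\nabla\rho|\le C,\qquad|\nabla^k\II|\le C_k\rho^{-1-k}\quad(k\ge0).
\]
Our estimates will not depend on $\inf\rho$. By elliptic regularity, a complete soliton with bounded $\II$ is controlled by $\rho=1$.

After rescaling by $\rho(q)^{-1}$, the intrinsic ball of radius $c\rho(q)$ about $q$ is a graph with uniform bounds. Let $|u|_k(q)$ be the $C^{k,1/2}$ norm of $u$ on this rescaled ball, and put
\[
[u](q)=\rho(q)^{-2}\,|u-u(q)|_2(q).
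\]
Thus $[u]$ controls $\rho^{-1}|\nabla u|+|\nabla^2u|$. Let $h=\langle\II(\cdot,\cdot),J\,\cdot\,\rangle$, a symmetric cubic form. If $[u]$ is small, there is a unique small vector field $V$ with
\begin{equation}\label{V}
du=V^\flat-\tfrac12h(V,V,\cdot).
\end{equation}
We call $F_u=F+JF_*V$ the \emph{graph of $du$}, and denote its phase by $\Theta_u$.

\begin{lemma}\label{graph}
The immersion $F_u$ is Lagrangian. If $[u]$ and $[\tilde u]$ are small, then
\[
\Theta_u-\Theta_{\tilde u}=\cL_{u,\tilde u}(u-\tilde u),\qquad \cL_{u,\tilde u}=\cL+a\cdot\nabla^2+\rho^{-1}b\cdot\nabla ,
\]
where $|a|_0+|b|_0\le C([u]+[\tilde u])$. Moreover, $|a|+|b|$ is bounded pointwise by a constant times $\rho^{-1}(|\nabla u|+|\nabla\tilde u|)+|\nabla^2u|+|\nabla^2\tilde u|$.
\end{lemma}

\begin{proof}
In an orthonormal frame,
\[
dF_u(e_i)=(\delta_{ik}-h_{ijk}V^j)e_k+\nabla_iV^k\,Je_k .
\]
By the Codazzi equation, $F_u^*\omega=-d\big(V^\flat-\frac12h(V,V,\cdot)\big)=0$. The same formula gives
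\[
\Theta_u=\Theta+\arg\det\big(I-h(V)+i\nabla V\big)+\langle V,\nabla x\rangle .
\]
So $\Theta_u-\Theta$ is a smooth function of $\rho^{-1}\nabla u$ and $\nabla^2u$, whose coefficients are uniformly bounded on the rescaled balls. Its linearization at $0$ is $\cL$. Now integrate its derivative along the segment from $\tilde u$ to $u$.
\end{proof}

The same computation shows that every Lagrangian which is $C^1$-close to $F$ at scale $\rho$ is the graph of a closed $1$-form.

\section{Building Blocks}

\subsection{Lawlor necks}

For $m\ge2$ and $\phi\in\mathcal A$, there is an exact, properly embedded special Lagrangian
\[
N=\{(q_1\zeta_1(\tau),\dots,q_m\zeta_m(\tau)):q\in S^{m-1},\ \tau\in\R\}
\]
asymptotic to $\Pi_0\cup\Pi_\phi$; see \cite{Lawlor} and \cite[Theorems C and D]{JLT}. Here $|\zeta_j|^2=\tau^2+a_j^{-1}$ for suitable $a_j>0$, and $\arg\zeta_j$ increases from $0$ to $\phi_j$. If $\phi_j=\phi_k$, then $\zeta_j=\zeta_k$. The neck does not contain the origin. Its two ends are graphs of exact forms $d\nu$ over the two planes, with
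\begin{equation}\label{decay}
|\nabla^kd\nu|\le C_kr^{1-m-k}.
\end{equation}

\subsection{Grim Reaper cylinders and planes}\label{blocks}

With $w=e^{z_m}$ we have $\Omega_f=dz_1\wedge\dots\wedge dz_{m-1}\wedge dw$. Grim Reaper curves are lifts of straight lines in the $w$-plane that miss $0$. Horizontal lines are lifts of rays from $0$. Let $\gamma$ be a curve of either kind, and $\Pi\subset\C^{m-1}$ an affine Lagrangian plane. Then $\Pi\times\gamma$ is a complete soliton with bounded $\II$. Its phase is $\theta(\Pi)$ plus the direction of $\gamma$ in the $w$-plane.

Two such curves that cross do so exactly once, and their horizontal asymptotes lie at different heights. So two products that meet transversally are at positive distance from each other outside any neighbourhood of their intersection point. Hence the unions in Corollary \ref{cor}, including $L_0\cup L_1$, are uniformly embedded away from their nodes.

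\section{Construction of Approximate Solutions}

We describe the surgery at one node, with image $p$. It is performed at all the chosen nodes with the same parameter $t$.

\subsection{The surgery}

There is a symplectic chart $\Phi$, with $\Phi(0)=p$ and $D\Phi(0)$ unitary, which maps $\Pi_0$ and $\Pi_\phi$ to the two sheets. To see this, first arrange by a rigid motion that the sheets are tangent to $\Pi_0$ and $\Pi_\phi$ at $0$. Take linear symplectic coordinates $(\mathsf q,\mathsf p)$ with $\Pi_0=\{\mathsf p=0\}$ and $\Pi_\phi=\{\mathsf q=0\}$. The first sheet is $\mathsf p=df_0(\mathsf q)$ with $f_0=O(|\mathsf q|^3)$, and the shear $\mathsf p\mapsto\mathsf p-df_0(\mathsf q)$ flattens it. The second sheet then becomes $\mathsf q=df_1(\mathsf p)$ with $f_1=O(|\mathsf p|^3)$. The shear $\mathsf q\mapsto\mathsf q-df_1(\mathsf p)$ flattens it and fixes $\Pi_0$.

Fix $r_0>0$ small. The ends of $tN$ are graphs of $d\nu_t$, where $|\nabla^kd\nu_t|\le C_kt^mr^{1-m-k}$ by \eqref{decay}. Choose the additive constants so that $\nu_t=O(t^m)$ for $r_0\le r\le2r_0$, and cut $\nu_t$ off to zero on this annulus. Replace the two sheets by the image under $\Phi$ of the resulting Lagrangian. This gives the \emph{approximate solution} $X_t$, diffeomorphic to $X$.

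Let $K\subset X_t$ be the modified part, and let $R=|z-p|$ on $K$. Then $R\ge ct$. The immersion $X_t$ is controlled, uniformly in $t$, by a function $\rho$ with $\rho\asymp R$ on $K$ and $\rho=1$ outside $K$.

\subsection{Error estimate}

\begin{lemma}\label{error}
The phase of $X_t$ is supported in $K$, and $|\nabla^k\Theta|\le C_kt^m\rho^{1-m-k}$. In particular $|H|\le C$ and
\[
|\Theta|_0\le\epsilon_t\,\rho^{-3/2},\qquad\text{where}\quad\epsilon_t=\begin{cases}Ct^2,&m=2,\\ Ct^{5/2},&m\ge3.\end{cases}
\]
\end{lemma}

\begin{proof}
For a Lagrangian plane $\Lambda$, write the phase of $D\Phi_z(\Lambda)$ at $\Phi(z)$ as $\theta(\Lambda)+E(z,\Lambda)$. The function $E$ is smooth. If $\Pi$ is $\Pi_0$ or $\Pi_\phi$, then $E(z,\Pi)=0$ for $z\in\Pi$. Since $D\Phi(0)$ is unitary, $E(0,\cdot)$ is constant, hence zero.

On $tN$ we have $\theta=0$, so $\Theta=E$. This is $O(t)$ on the core of the neck. On the graphical parts it is $O(|\nabla\nu_t|+r|\nabla^2\nu_t|)=O(t^mr^{1-m})$. On the cut-off annulus all terms are $O(t^m)$. The derivatives are estimated in the same way. The last assertion follows from $ct\le\rho\le1$.
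\end{proof}

\section{Inverting the Linearized Operator}

\subsection{A barrier}

A function $B$ on a controlled Lagrangian is a \emph{barrier} if
\[
B\asymp W,\qquad \cL B\le-c\rho^{-3/2}W,\qquad \rho^{-1}|\nabla B|+|\nabla^2B|\le C\rho^{-3/2}W .
\]
By \eqref{W}, if $\rho=1$ and $|\nabla\Theta|\le1/40$, then $W$ itself is a barrier.

\begin{lemma}\label{barrier}
For small $t$, $X_t$ has a barrier with constants independent of $t$.
\end{lemma}

\begin{proof}
Since $|H|\le C$ and $m\ge2$, there is $r_1\in(0,r_0/4)$ such that on $K\cap\{R\le r_1\}$,
\[
\cL R^{1/2}=\tfrac12R^{-3/2}\big(m-\tfrac32|\nabla R|^2+O(R)\big)\ge\tfrac18R^{-3/2}.
\]
Let $\chi$ be a cut-off function on $K$ which equals $1$ for $R\le r_1$ and $0$ for $R\ge2r_1$. Put $B=MW-\chi R^{1/2}$, with one such term for each node.

By \eqref{W} and Lemma \ref{error}, $\cL W\le CW$ everywhere, and there is a fixed $\Lambda$ such that $\cL W\le-W/10$ where $\rho\ge\Lambda t$. Choose $M$ so large that $B\ge MW/2$ and $\cL B\le-W$ where $r_1\le R\le2r_1$. Then the required bound on $\cL B$ holds where $\rho\ge\Lambda t$. Where $\rho\le\Lambda t$, we have $\cL B\le CM-\frac18R^{-3/2}\le-\frac1{16}R^{-3/2}$ for small $t$. The derivative bounds follow from $|\II|\le C\rho^{-1}$.
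\end{proof}

\subsection{The uniform estimate}

\begin{proposition}\label{linear}
Let $X$ be controlled and have a barrier, and let $K\subset X$ be a compact set on which $W\asymp1$. There are $\delta_0,C_1>0$, depending only on the constants in these hypotheses, with the following property. Let
\[
\tilde\cL=\cL+a\cdot\nabla^2+\rho^{-1}b\cdot\nabla,\qquad|a|_0+|b|_0\le\delta_0,
\]
and let $f$ be supported in $K$ with $|f|_0\le\epsilon\rho^{-3/2}$. Then $\tilde\cL u=f$ has exactly one solution with $u=O(W)$, and it satisfies
\[
|u|_2\le C_1\epsilon\min(1,W).
\]
\end{proposition}

\begin{proof}
For small $\delta_0$ we have $\tilde\cL B\le-c\rho^{-3/2}W$. Solve $\tilde\cL u=f$ with zero boundary values on an exhaustion by smooth compact domains containing $K$. Comparison with $B$ gives $|u|\le C\epsilon W$. In particular $|u|\le C\epsilon$ on $K$. Outside $K$ the equation is homogeneous and has no zeroth order term, so $|u|\le C\epsilon$ everywhere. Since $\rho^2|f|_0\le\epsilon$, the interior Schauder estimates \cite{GT} on the rescaled balls give the stated bound. A subsequence converges to a solution on $X$.

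For uniqueness, suppose that $\tilde\cL u=0$ and that $g=u/B$ is bounded with $\sup g>0$. Where $g>0$, we have $\tilde\cL g+O(|\nabla g|)=-g\,\tilde\cL B/B\ge cg$. The manifold $X$ is complete and has bounded curvature. By Omori's maximum principle \cite{Omori}, there is a sequence of points along which $g\to\sup g$, $|\nabla g|\to0$ and $\nabla^2g\le o(1)$. This is a contradiction. The same argument applies to $-u$.
\end{proof}

\section{Perturbation}

\subsection{The fixed point problem}

Keep the hypotheses of Proposition \ref{linear}. Suppose that $\Theta$ is supported in $K$ and $|\Theta|_0\le\epsilon\rho^{-3/2}$. Fix $\delta_1>0$ so small that $\cL_{u,\tilde u}$ is an admissible operator $\tilde\cL$ whenever $[u],[\tilde u]\le\delta_1$. Put
\[
\mathcal K=\{u:\ |u|_2\le C_1\epsilon\min(1,W),\ [u]\le\delta_1\}.
\]
For $\tilde u\in\mathcal K$, let $\mathcal G\tilde u$ be the solution $u$ of $\cL_{\tilde u,0}u=-\Theta$ given by Proposition \ref{linear}.

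\begin{proposition}\label{fixed}
If $[\mathcal G\tilde u]\le\delta_1$ for all $\tilde u\in\mathcal K$, then there is a smooth $u\in\mathcal K$ with $\Theta_u=0$. It is the only solution with $u=O(W)$ and $[u]\le\delta_1$.
\end{proposition}

\begin{proof}
The set $\mathcal K$ is convex and compact in $C^2_{\rm loc}$, and $\mathcal G$ maps it into itself. If $\tilde u_j\to\tilde u$, then every subsequential limit of $\mathcal G\tilde u_j$ solves the equation that defines $\mathcal G\tilde u$. So $\mathcal G$ is continuous, and the Schauder--Tychonoff theorem gives a fixed point $u$. By Lemma \ref{graph}, $\Theta_u=\Theta+\cL_{u,0}u=0$, and $u$ is smooth by elliptic regularity. Two solutions satisfy $\cL_{u,\tilde u}(u-\tilde u)=0$, so they agree by Proposition \ref{linear}.
\end{proof}

\begin{lemma}\label{small}
On $X_t$, with $\epsilon=\epsilon_t$, we have $\sup_{\tilde u\in\mathcal K}\sup_{X_t}[\mathcal G\tilde u]\to0$ as $t\to0$.
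\end{lemma}

\begin{proof}
We know that $[\mathcal G\tilde u]\le C\epsilon_t\rho^{-2}$. For $m\ge3$ this is $O(t^{1/2})$.

Let $m=2$. Take $t_j\to0$ and $\tilde u_j\in\mathcal K$, and put $u_j=\mathcal G\tilde u_j$. Where $\rho\ge\Lambda t_j$, we have $[u_j]\le C\Lambda^{-2}$. So it suffices to show, for each fixed $\Lambda$, that $[u_j]\to0$ on $\{\rho\le\Lambda t_j\}$ along a subsequence.

Rescale a neck by $t_j^{-1}$, so that it converges to $N$. The functions $t_j^{-2}u_j$ are uniformly bounded. They subconverge in $C^2_{\rm loc}$ to a bounded solution $\hat u$ of an elliptic equation
\[
\Delta\hat u+a\cdot\nabla^2\hat u+R^{-1}b\cdot\nabla\hat u=0\quad\text{on }N.
\]
Here $|a|+|b|\le CR^{-2}$, because $[\tilde u_j]\le Ct_j^2\rho^{-2}$. On the ends of $N$, this operator applied to $\sqrt{\log r}$ gives
\[
-\tfrac14r^{-2}(\log r)^{-3/2}+O(r^{-4}),
\]
which is negative for large $r$. Comparison with small multiples of $\sqrt{\log r}$ shows that $\hat u$ attains its supremum on a compact set. Hence $\hat u$ is constant. The Schauder estimates, applied to $t_j^{-2}u_j-\hat u$, finish the proof.
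\end{proof}

\subsection{Proof of Main Theorem A and Corollary \ref{cor}}

By Lemmas \ref{error}, \ref{barrier} and \ref{small}, Proposition \ref{fixed} applies to $X_t$ for small $t$. It gives $u_t$ with
\[
|u_t|_2\le C\epsilon_t\min(1,W),\qquad\sup[u_t]\to0 .
\]
Let $F_t$ be the graph of $du_t$. It is a soliton of phase zero. These bounds and elliptic regularity give completeness, the bound on $\II$, and (a) and (b). Continuity in $t$ follows from compactness and the uniqueness in Proposition \ref{fixed}.

For (c), let $\tilde F_t$ be the immersion of $X_t$, and $d$ its intrinsic distance. Then
\[
|\tilde F_t(q)-\tilde F_t(q')|\ge c\min\{d(q,q'),\ \rho(q)+\rho(q')\}.
\]
On the necks this follows by scaling from the same inequality on $N$, and elsewhere it follows from the hypothesis. Since $|F_t-\tilde F_t|=o(1)\rho$ and $|dF_t-d\tilde F_t|=o(1)$, the inequality persists for $F_t$. Together with completeness, it shows that $F_t$ is a proper embedding. \qed

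\medskip
The first part of Corollary \ref{cor} now follows from \S\ref{blocks}. For the second part, fix $\phi\in\mathcal A$. Take the $k$ cylinders $L_0+ij e_1$, $1\le j\le k$, and the $l$ planes
\[
je_1+\big(e^{i\phi_1}\R\times\dots\times e^{i\phi_{m-1}}\R\times\{y=\phi_m\}\big),\qquad1\le j\le l.
\]
Each cylinder meets each plane in one node with angles $\phi$, and all other pairs are at positive distance. The incidence graph is complete bipartite, with $(k-1)(l-1)$ independent cycles. The resulting soliton is oriented by $\Omega_f$, so it has the stated topology. It is not $T$-finite, by (a). \qed

\section{Continuation to Necks of Arbitrary Size}

From now on $n=m-1$ and $\phi_1=\dots=\phi_n=\beta$, so $n\beta+\phi_m=\pi$. Constants may depend on $\phi$ and $\lambda$.

\subsection{The profile surface}

\begin{definition}\label{defM}
An immersed soliton is asymptotic to $L_0\cup L_1$ if, outside a compact part of its domain, it consists of graphs of $du_0$ and $du_1$ over the complements of compact sets in $L_0$ and $L_1$, where the $u_j$ and their derivatives tend to zero at infinity. We call these graphs the $L_0$-end and the $L_1$-end.

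Let $O(n)$ act on $z'$ and on $S^n\subset\R^n\times\R$. An equivariant immersion of $S^n\times\R$ has the form $(\zeta\sigma,z_m)$, where $\sigma\in S^{n-1}$ and $\zeta,z_m$ are functions on the strip $\Sigma=[0,\pi]\times\R$ with $\zeta=0$ on $\partial\Sigma$. Let $\cM$ be the set of such solitons which are asymptotic to $L_0\cup L_1$, with $\zeta$ asymptotic to the ray $\R_+$ on the $L_0$-end and to the ray $e^{i\beta}\R_+$ on the $L_1$-end.
\end{definition}

An asymptotic soliton has phase zero if it is connected. On its ends $\cL_{u_j,0}u_j=0$, and $W$ is a supersolution near infinity. So the maximum principle and the Schauder estimates give
\begin{equation}\label{expdecay}
|\nabla^ku_j|\le C_kW .
\end{equation}
Put $\xi=\zeta^n/n$ and $w=e^{z_m}$, and define
\[
s=\im\xi,\quad s'=\im(e^{i\phi_m}\xi),\qquad v=\im w-1,\quad v'=e^\lambda-\im(e^{-i\phi_m}w).
\]
Then $s=v=0$ on $L_0$ and $s'=v'=0$ on $L_1$. The isometry
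\[
(z',z_m)\mapsto(e^{i\beta}\bar z',\ \bar z_m+i(\pi+\phi_m)-\lambda)
\]
exchanges the roles of the two ends and replaces $\lambda$ by $-\lambda$. We refer to it by saying ``by symmetry''.

\begin{lemma}\label{sector}
Let $L\in\cM$.
\begin{itemize}
\item[(i)] We have $0<y<\pi+\phi_m$. In the interior of $\Sigma$ we have $\zeta\neq0$ and $0<\arg\zeta<\beta$, so $s,s'>0$. On $\partial\Sigma$, the inward derivative of $\zeta$ lies in the same open sector.
\item[(ii)] At infinity, $(s,v)\to0$ on the $L_0$-end and $(s',v')\to0$ on the $L_1$-end.
\item[(iii)] The two components of $\partial\Sigma$ are curves $\gamma_\pm\subset\{\pm v>0,\ \pm v'>0\}$. Along each of them, $v$ and $v'$ are strictly monotone in opposite directions, and $v$ maps $\gamma_\pm$ onto $\pm(0,\infty)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The bound on $y$ follows from $\cL y=0$. Consider the half of $L$ where $\sigma_1>0$. The functions $\im z_1$ and $\im(e^{i\beta}\bar z_1)$ are $\cL$-harmonic there, vanish on its boundary, and have nonnegative lower limit at infinity. Apply the strong maximum principle and Hopf's lemma.

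(ii) By symmetry we need only treat the $L_0$-end. Put $x'=\re z'$. By \eqref{expdecay}, $s\to0$ and $|v|\le Ce^{x/2-|x'|/10}$. It remains to show that $v\to0$ uniformly as $x\to\infty$.

For large $x_0$, the part $\{x\ge x_0\}$ of the end consists of two sheets with coordinates $(x',x)$. By \eqref{harm}, $v$ and $\re w$ are annihilated by $\Delta-\langle\nabla x,\nabla\,\cdot\,\rangle$. The coefficients of this operator differ by $O(e^{-x/2})$ from those of $\Delta_{\R^m}-\partial_x$. Let
\[
\varrho=\sqrt{x^2+|x'|^2},\qquad q=\varrho-x,\qquad k=\varrho^{-1/10}e^{-q/4}.
\]
Using $|\nabla q|^2=2q/\varrho$, $\Delta q=n/\varrho$ and $\partial_xq=-q/\varrho$, we find for $x\ge1$ that
\[
(\Delta_{\R^m}-\partial_x)k\le-\frac{q+1}{8\varrho}\,k\le-\frac k{8x}.
\]
Also $|\nabla k|+|\nabla^2k|\le Ck$. So $k$ is a supersolution on both sheets if $x_0$ is large.

Given $\epsilon>0$, choose $C_\epsilon$ such that $|v|\le\epsilon+C_\epsilon k$ on $\{x=x_0\}$. Since $|\re w|\asymp e^x$, the maximum principle gives $|v|\le\epsilon+C_\epsilon k+\epsilon'|\re w|$ for every $\epsilon'>0$. Let $\epsilon'\to0$ and use $k\le x^{-1/10}$.

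(iii) At a boundary point, the tangent plane of $L$ is $e^{i\psi}\R^n$ times a line, where $0<\psi<\beta$. As the phase is zero, this line has direction $e^{-in\psi}$ in the $w$-plane. Along it, $\dot v=-\sin n\psi<0$ and $\dot v'=\sin(n\psi+\phi_m)>0$. On the $L_0$-end, $v\to0$ along both curves, while $v'\to+\infty$ along one and $v'\to-\infty$ along the other. On the $L_1$-end, $v'\to0$ and $|v|\to\infty$. The claim follows.
\end{proof}

We define $A(L)$ as the area, in the $z_m$-plane, of the part of the quadrant $\{v,v'>0\}$ lying under $\gamma_+$. It is finite by \eqref{expdecay}.

The surface $\Sigma$ is Lagrangian in the $(\zeta,z_m)$-space $\C^2$, and $d\xi\wedge dw$ is real on it. Orient $\Sigma$ so that this form is negative. In an oriented orthonormal frame, the matrix of $(d\xi/|\zeta|^{n-1},\,dw/|w|)$ is then unitary with determinant $-1$. This gives $*d\xi=-\mu\,d\bar w$ with $\mu=|\zeta|^{n-1}/|w|$. Equivalently,
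\begin{equation}\label{CR}
*ds=\mu\,dv,\qquad *ds'=-\mu\,dv'.
\end{equation}
For $0\le\tau\le1$, put
\[
\pi_\tau=(c_1,c_2)=\big((1-\tau)s-\tau s',\ (1-\tau)v+\tau v'\big).
\]
Then $*dc_1=\mu\,dc_2$, so $J_\tau:=dc_1\wedge dc_2=\mu^{-1}|dc_1|^2\,d\mathrm{Area}\ge0$.

\begin{lemma}\label{degree}
For $\tau<1$, $\pi_\tau$ maps $\{c_1>0\}\subset\Sigma$ diffeomorphically onto the right half-plane. For $\tau>0$, it maps $\{c_1<0\}$ diffeomorphically onto the left half-plane. In particular, $(s,v)$ identifies $\Sigma$ with $\{s\ge0\}\setminus\{0\}$, and $L$ is properly embedded.
\end{lemma}

\begin{proof}
By symmetry it suffices to prove the first statement. We have $c_1=0$ on $\partial\Sigma$, and $c_1\le s\to0$ on the $L_0$-end. On the $L_1$-end, $\pi_\tau=(1-\tau)(s,v)+o(1)\to\infty$. So the map is proper.

Points with large $c_1$ lie far out on the $L_1$-end. There the map is properly homotopic to the diffeomorphism given by $(1-\tau)(s,v)$ on $L_1$. So its degree is one.

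The function $c_1$ is a nonconstant solution of the elliptic equation $d(\mu^{-1}{*dc_1})=0$. By the Hartman--Wintner theorem \cite{HW}, $\pi_\tau$ has positive local degree at every point, and local degree at least two at a critical point. So it is a diffeomorphism. The last assertions follow from the case $\tau=0$ and Lemma \ref{sector}.
\end{proof}

\subsection{The potential}

From now on we use $(s,v)$ as coordinates on $\Sigma$. By \eqref{CR},
\begin{equation}\label{div}
\partial_ss'+\partial_vv'=0,\qquad ds\wedge ds'=-\mu^2\,dv\wedge dv'.
\end{equation}
Regard $|\zeta|$ as a function of $(s,s')$, and $|w|$ as a function of $(v,v')$. Put
\[
\sa(s,s')=\frac1{\sin\phi_m}\int_0^{s'}|\zeta|^{2-2n}\,ds',\qquad \sbb(v,v')=\frac1{\sin\phi_m}\int_0^{v'}|w|^{-2}\,dv'.
\]
The function $\sbb$ is smooth on the slit plane $w\notin[0,\infty)$, which contains the image of $L$ by Lemma \ref{sector}(i). Both functions are strictly increasing in their second variable. The derivatives $\sa_{s'}$ and $\sbb_{v'}$ are the area densities of the $\zeta$-plane and the $z_m$-plane. By \eqref{div}, there is a function $U$ on $\Sigma$ with
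\[
dU=-\sa\,ds-\sbb\,dv .
\]
It is $C^1$ up to $\partial\Sigma$, because $s'/s$ is locally bounded there and so $\sa\,ds=O(|\zeta|)$.

Let $K_R=L_1\cap\{|z'|\le R,\ x\le R\}$. Fix a small $\delta>0$, depending only on $\phi$ and $\lambda$. Suppose that the $L_1$-end is the graph of $du$ over $L_1\setminus K_R$, with $R$ large and $|\nabla u|+|\nabla^2u|\le2\delta$. Let $d_1$ be the distance from $\zeta$ to the ray $e^{i\beta}\R_+$, and $d_2$ the distance from $z_m$ to the Grim Reaper curve of $L_1$. On this graph $|\arg\zeta-\beta|\le C\delta$, $|ds|\asymp|\zeta|^{n-1}$ and $|dv|\asymp|w|$. Therefore
\begin{equation}\label{dist}
\sa\,|ds|\asymp d_1,\qquad|\sbb|\,|dv|\asymp d_2,\qquad d_1+d_2\asymp|\nabla u| .
\end{equation}
By \eqref{expdecay}, $U$ therefore has a limit on the $L_1$-end. We normalize this limit to be $0$.

\begin{lemma}\label{potential}
The function $U$ extends continuously to $\{s\ge0\}$, with $U(0,0)=A(L)$ and $0\le U\le A(L)$. The area enclosed by $\gamma_-$ also equals $A(L)$. Moreover, an element of $\cM$ is determined by $A(L)$.
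\end{lemma}

\begin{proof}
For $|v|\le\frac12$ we have $|\partial_vU|=|\sbb|\le C$, since $\int dv'/|w|^2$ is then bounded. So $U$ extends continuously to the origin. Integrating $dU$ along $\gamma_\pm$ shows that $U(0,0)$ equals each of the two areas, and that $U(0,v)\le U(0,0)$. The bounds follow because $\partial_sU<0$ and $U\to0$ at infinity.

Let $L,\tilde L\in\cM$ have the same neck size. For $\epsilon>0$, the function $g=(U-\tilde U-\epsilon)_+$ has compact support in $\{s\ge0\}\setminus\{0\}$. Multiply $\partial_s(s'-\tilde s')+\partial_v(v'-\tilde v')=0$ by $g$ and integrate by parts over $\{s>s_0\}$. The boundary term tends to zero with $s_0$, because $s'=\tilde s'=0$ on $\partial\Sigma$. Hence
\[
\int_{\{g>0\}}(s'-\tilde s')(\sa-\tilde\sa)+(v'-\tilde v')(\sbb-\tilde\sbb)=0 .
\]
Both terms are nonnegative, so $dg=0$ and thus $g=0$. Exchanging $L$ and $\tilde L$ gives $U=\tilde U$. Then $s'=\tilde s'$ and $v'=\tilde v'$, so $L=\tilde L$.
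\end{proof}

\begin{lemma}\label{tail}
Let $L\in\cM$.
\begin{itemize}
\item[(i)] At every point of $\gamma_+$ we have $A(L)\le C(v+v')$.
\item[(ii)] Given $A_1,\epsilon>0$, there is $S$, independent of $L$, such that if $A(L)\le A_1$ then $U\le\epsilon$ wherever $s+|v|\ge S$.
\end{itemize}
\end{lemma}

\begin{proof}
The point $w=0$ has $vv'<0$. So on $\{vv'\ge0\}$ the area density is comparable to $(1+v^2+v'^2)^{-1}$. If $(v_0,v_0')\in\gamma_+$, then the region under $\gamma_+$ lies in $\{v\le v_0\}\cup\{v'\le v_0'\}$. This gives (i).

The same region contains the rectangle with corners $0$ and $(v_0,v_0')$, and both quadrants have infinite area. Hence $\min(|v|,|v'|)\le C(A_1)$ on $\gamma_\pm$. It follows that
\[
U(s,v)\le U(0,v)\le C(A_1)/|v|
\]
for large $|v|$. Choose $V$ such that $U\le\epsilon$ for $|v|\ge V$.

On the rectangle $[0,s_1]\times[-V,V]$, compare $U$ with
\[
\bar U=\int_s^{s_1}\sa\big(r,\kappa(s_1-r)\big)\,dr+\int_v^V\sbb(r,2\kappa r)\,dr .
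\]
Choose $\kappa>0$ so small that the second integral has absolute value at most $\epsilon$. At $s=0$, the first integral is a positive multiple of $s_1^{2/n}$. Choose $s_1$ so that it exceeds $A_1$. Then $U-\bar U\le2\epsilon$ on the sides $s=0$ and $|v|=V$.

The maximum of $U-\bar U$ is not attained on $s=s_1$, because $\partial_s(U-\bar U)<0$ there. At an interior maximum, the first derivatives would give $s'=\kappa(s_1-s)$ and $v'=2\kappa v$. The second derivatives would then give $\partial_ss'\ge-\kappa$ and $\partial_vv'\ge2\kappa$, contradicting \eqref{div}. So $U(s_1,v)\le3\epsilon$. Since $U$ decreases in $s$, this proves (ii).
\end{proof}

\subsection{A priori estimates}

\begin{proposition}\label{curv}
For each $A_0>0$, the second fundamental forms of all $L\in\cM$ with $A(L)\ge A_0$ are uniformly bounded, together with their derivatives.
\end{proposition}

\begin{proof}
We first bound the volume. Since $|d\xi|=|\zeta|^{n-1}$, we have
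\[
|\zeta|^{n-1}|w|\,d\mathrm{Area}\le C(J_0+J_1).
\]
Consider an ambient ball of radius $r\le1$ about a point of $L$ with $|\zeta|=d$. On it, $\pi_0$ and $\pi_1$ range over rectangles with sides $Cr(d+r)^{n-1}$ and $Cr|w|$, and $\sigma$ ranges over a set of measure at most $C(r/(d+r))^{n-1}$. By Lemma \ref{degree}, the volume of $L$ in this ball is at most $Cr^m$.

Suppose that the proposition fails. Choose $L_k\in\cM$ with $A(L_k)\ge A_0$, and points $q_k$ where $r_k^{-1}:=|\II|(q_k)\ge\frac12\sup|\II|\to\infty$. After rescaling by $r_k^{-1}$ about $q_k$, a subsequence converges smoothly to a nonflat, properly immersed special Lagrangian $N'$ with Euclidean volume growth. Let $\mathcal C$ be a tangent cone of $N'$ at infinity. It is a calibrated integral current without boundary. By the monotonicity formula, it is not a plane of multiplicity one.

Lemma \ref{degree} gives
\begin{equation}\label{mult}
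\int_\Sigma g(\pi_\tau)\,J_\tau\le\int_{\R^2}g
\end{equation}
for all $g\ge0$ supported in $\{c_1\ne0\}$. Since $J_\tau\ge0$, this inequality passes to $N'$ and to $\mathcal C$, in the rescaled coordinates.

\emph{Case 1: $|\zeta(q_k)|/r_k\to\infty$.} The orbits become flat, so $N'$ is the product of $\R^{n-1}$ and a surface. Divide $\xi-\xi(q_k)$ by $r_k|\zeta(q_k)|^{n-1}$, and $w-w(q_k)$ by $r_k|w(q_k)|$. In the limit, \eqref{CR} holds with $\mu=1$. So the surface is a complex curve with respect to the coordinates $s+iv$ and $-s'+iv'$, and the $\pi_\tau$ are complex linear projections. Its tangent cone is a finite sum of complex lines. Choose $\tau$ such that none of these lines is the kernel of $\pi_\tau$. Then \eqref{mult} shows that their total multiplicity is one, a contradiction.

\emph{Case 2: $|\zeta(q_k)|/r_k$ is bounded.} Move the centre to $(0,z_m(q_k))$, and rotate the last coordinate so that the limiting holomorphic volume form is the standard one. Then $\mathcal C$ is $O(n)$-invariant and is supported where $\psi:=\arg\zeta\in[0,\beta]$. The subspaces $\{z'=0\}$ and $\{z_m=0\}$ contain no Lagrangian plane, so they carry no mass.

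Let $Y=(iz',0)$, and let $\chi(|z|)\ge0$ be a cut-off function. The field $Y$ is Killing, is orthogonal to the position vector, and equals $|\zeta|^2$ times the gradient of $\psi$ on the manifold $\{(\zeta\sigma,z_m):\zeta\neq0\}$. The first variation formula for the Lipschitz field $\chi\psi Y$ therefore gives
\[
\int_{\mathcal C}\chi\,|\zeta|^{-2}|Y^\top|^2=0 .
\]
So $Y$ is normal to $\mathcal C$. As $\mathcal C$ is Lagrangian, $(z',0)$ is tangent to it. Hence $\mathcal C$ is invariant under separate dilations of $z'$ and $z_m$, and so is a finite sum of half-planes. Being calibrated and without boundary, it is a sum of planes
\[
\Pi^\psi=e^{i\psi}\R^n\times e^{-in\psi}\R,\qquad0\le\psi\le\beta.
\]

By \eqref{mult} with $\tau=0$, the planes with $\psi>0$ have total multiplicity at most one. By \eqref{mult} with $\tau=1$, so do those with $\psi<\beta$. Thus $\mathcal C=\Pi^0+\Pi^\beta$.

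By Allard's theorem \cite{Allard}, $N'$ is an invariant graph over $\mathcal C$, of small slope, on a large annulus. So is the rescaled $L_k$ for large $k$. Hence $\partial\Sigma_k$ contains two points whose rescaled coordinates $(v,v')$ are approximately $(\Lambda,0)$ and $(0,-\Lambda)$, for some large fixed $\Lambda$. Both coordinates of the first point exceed those of the second. By Lemma \ref{sector}(iii), these points lie on different curves $\gamma_\pm$, and hence in opposite quadrants.

Their distance in the $z_m$-plane tends to zero, so their $w$-coordinates satisfy $|w_+-w_-|=o(|w_+|)$. On the other hand, $|w_+-w_-|\ge c|w_+-w_*|$, where $w_*$ is the common vertex of the quadrants. So $w_+\to w_*$. Lemma \ref{tail}(i) now gives $A(L_k)\to0$, a contradiction.

The bounds on the derivatives of $\II$ follow by elliptic regularity.
\end{proof}

\begin{proposition}\label{compact}
For $0<A_0<A_1$, the set $\{L\in\cM:A_0\le A(L)\le A_1\}$ is compact under smooth convergence, and $A$ is continuous on it.
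\end{proposition}

\begin{proof}
Call $R$ \emph{good} if the $L_1$-end extends to a graph of $du$ over $L_1\setminus K_R$ with $|\nabla u|+|\nabla^2u|\le\delta$. For each $L$, all large $R$ are good. By Proposition \ref{curv}, there is a uniform $c_0>0$ such that, if $R$ is good, the graph extends over $L_1\setminus K_{R-3c_0}$ with $|\nabla u|+|\nabla^2u|\le2\delta$ and $|\nabla^3u|\le C$.

On this graph, $s+|v|$ is large when $R$ is large. So Lemma \ref{tail}(ii) gives $0\le U\le\epsilon$ there, provided $R\ge R_1(\epsilon,A_1)$. Start at a point over $L_1\setminus K_{R-2c_0}$, and follow the level curve of $v$ for a length $c\min(d_1,c_0)$. The level curves of $s$ and $v$ are orthogonal, and $d_1$ is Lipschitz. So by \eqref{dist}, $U$ changes by at least $cd_1\min(d_1,c_0)$. Following the level curve of $s$ gives the same with $d_2$.

Thus $|\nabla u|\le C\epsilon^{1/2}$, and interpolation gives $|\nabla^2u|\le C\epsilon^{1/4}$ over $L_1\setminus K_{R-c_0}$. For small $\epsilon$, this shows that $R-c_0$ is good. By iteration, a single radius $R_1$ is good for all $L$ in the set.

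Let $M=\max_{\partial K_{R_1}}|u|$. The maximum principle gives $|u|\le CMW$ outside $K_{R_1}$. So $|u|\le M/2$ at a fixed larger radius, and $|\nabla u|\le\delta$ then forces $M\le C$. Hence \eqref{expdecay} holds uniformly. By symmetry, the same is true on the $L_0$-end.

The rest of $L$ is compact, and its boundary lies in a fixed ball. By \eqref{harm}, the functions $z_1,\dots,z_n$, $y$ and $|z_1|^2-2x$ are $\cL$-harmonic, and $x$ is a subsolution. So this part of $L$ also lies in a fixed ball. Its volume is bounded by the proof of Proposition \ref{curv}.

Immersions with uniformly bounded volume and curvature derivatives subconverge smoothly after reparametrization \cite{Breuning}. The isometric $O(n)$-actions subconverge with them. By the uniform decay on the ends, the limit lies in $\cM$ and the neck sizes converge.
\end{proof}

\subsection{Proof of Main Theorem B}

\emph{Small necks.} Apply Main Theorem A to $L_0\sqcup L_1$. The chart $\Phi$, the neck $N$ and the cut-off functions can be chosen $O(n)$-invariant. Then $u_t$ is invariant, by the uniqueness in Proposition \ref{fixed}. Since $u_t=O(W)$ and $\arg\zeta_1$ runs from $0$ to $\beta$ on $N$, we have $F_t\in\cM$. The curve $\gamma_+$ passes within $O(t)$ of the node, so $A(F_t)\to0$ by Lemma \ref{tail}(i). By continuity in $t$, all small values of $A$ are attained.

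\emph{Openness.} Let $L\in\cM$. Let $\chi$ be an invariant function which equals $0$ on the $L_0$-end and $1$ on the $L_1$-end. For small $\epsilon\in\R$, the phase of the graph of $\epsilon\,d\chi$ is compactly supported, and is $O(|\epsilon|)$ with all its derivatives. Apply Proposition \ref{fixed} to this graph, with $\rho=1$ and $B=W$. Its hypothesis holds because $[\mathcal G\tilde u]\le C|\epsilon|$. We obtain an invariant soliton.

The ends of this soliton are graphs over $L_0$ and $L_1$ of closed invariant forms of size $O(W)$. These forms are exact; for $m=2$ this is because $O(1)$ reverses the generator of the first homology of each end. So the new soliton lies in $\cM$.

Under an invariant deformation \eqref{V}, the curve $\gamma_+$ moves normally in the $z_m$-plane. If $\kappa$ is its curvature and $V$ the displacement, the signed area swept out is
\[
\int_{\gamma_+}\big(V-\tfrac12\kappa V^2\big)=\int_{\gamma_+}du .
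\]
So the first deformation changes $A$ by $\pm\epsilon$, with a sign independent of $\epsilon$, and the second does not change it. Hence $A(\cM)$ is open.

\emph{All necks.} By Proposition \ref{compact}, $A(\cM)$ is also closed in $(0,\infty)$. So $A(\cM)=(0,\infty)$. By Lemma \ref{potential}, each value is attained by exactly one element $L^A\in\cM$, which is properly embedded by Lemma \ref{degree}. Compactness and uniqueness give continuity in $A$. For small $A$ we have $L^A=F_t(X)$ with $t\to0$ as $A\to0$, which gives the convergence to $L_0\cup L_1$.

\emph{Classification.} Let $m\ge3$, and let $L$ be any connected soliton asymptotic to $L_0\cup L_1$. We show that $L\in\cM$.

The components $\im(z_j\bar z_k)$, $j,k\le n$, of the moment map of $SO(n)$ are $\cL$-harmonic by \eqref{harm}. They tend to zero at infinity by \eqref{expdecay}, so they vanish. Hence $z'\in\C\cdot\R^n$ on $L$, and the generators of $SO(n)$ are tangent to $L$. They integrate to an isometric action of the universal cover. This action descends to $SO(n)$, because it does so on the ends. Its fixed set $\Gamma=\{z'=0\}$ is a curve, and $L\setminus\Gamma$ is connected because $n\ge2$.

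Let $\tilde\Sigma$ be the surface of points of $L\setminus\Gamma$ where $z'=\zeta e_1$. Equations \eqref{CR} hold on it. Each of its components meets the $L_1$-end, so $s$ is nonconstant on each component and $\{s\ne0\}$ is dense.

We have $s\to0$ at $\Gamma$ and on the $L_0$-end. So by the maximum principle, every component of $\{s\neq0\}$ reaches far out on the $L_1$-end, where $\arg(\pm\zeta)$ is close to $\beta\in(0,\pi/n)$. On such a component $\arg\zeta$ cannot cross a multiple of $\pi/n$. Therefore $0\le\arg(\pm\zeta)\le\pi/n$ on all of $\tilde\Sigma$. As $n\ge2$, the sign is locally constant.

Let $\Sigma^\circ$ be the part of $\tilde\Sigma$ with the plus sign. Then $L\setminus\Gamma=S^{n-1}\times\Sigma^\circ$, and $\zeta$ is asymptotic to $\R_+$ and $e^{i\beta}\R_+$ on the two ends. The strong maximum principle gives $s>0$ on $\Sigma^\circ$. The proof of Lemma \ref{degree} for $\tau=0$ now shows that $\Sigma^\circ$ is a disc. So $L/SO(n)$ is a surface with boundary whose interior is a disc and which has two ends, each that of a half-plane. It is therefore a strip, and $L\in\cM$. \qed

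\end{document}
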